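# On the level set of the monotone Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monotone Poisson process has the form $Y_t=X_t+t$, with $X$ a normal martingale which starts at $0$ and solves
$$\mathrm d[X]_t=(1-t-X_{t-})\,\mathrm dX_t+\mathrm dt.$$
A theorem of Belton states that the times at which $Y$ equals $1$ form a non-empty, compact, perfect, Lebesgue-null set of Hausdorff dimension $1/2$. A short proof is given, starting from the equation alone. It rests on one estimate, read off from Tanaka's formula: during a period of length $h$ after a visit to $1$, the local time gains an amount of order $\sqrt h$ on average. Belton's results on the local times and jumps of $Y$ are also recovered.

**Résumé.** D'après un théorème de Belton, les instants où le processus de Poisson monotone vaut $1$ forment un compact parfait non vide, négligeable et de dimension de Hausdorff $1/2$. On en donne une preuve courte, fondée sur l'équation de structure et la formule de Tanaka. On retrouve aussi ses résultats sur les temps locaux et les sauts.

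## 0. Introduction

Azéma's martingale $M$ is characterised in law, among normal martingales which start at $0$, by the structure equation
$$\mathrm d[M]_t=\mathrm dt-M_{t-}\,\mathrm dM_t;$$
this is a result of Émery [4]. As $M$ can be built from the signs of Brownian excursions ([10], Section IV.8), its zero set is well understood.

In Muraki's monotone probability [9], $M$ takes the place of Brownian motion. Other monotone Lévy processes also have classical versions, as shown by Franz and Muraki [6]. The one which takes the place of the Poisson process is $Y_t=X_t+t$, where $X$ is a normal martingale with
$$X_0=0\qquad\text{and}\qquad \mathrm d[X]_t=(1-t-X_{t-})\,\mathrm dX_t+\mathrm dt. \tag{1}$$
Such a martingale exists and is unique in law [1, 2]. Belton described its trajectories in [2], and in [3], Theorem 6.1, he determined the topological type, measure and dimension of the level set
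$$\mathcal U:=\{t\ge0\colon Y_t=1\}.$$

The proof in [3] is a reduction to Brownian motion. The explicit law of $Y_t$, which involves the Lambert $W$ function, is used to show that $Y_t\to\infty$. The process is restarted at its first visit to $1$, after which $1-1/Y$ is a martingale, as Émery observed. This martingale is time changed, prolonged by an independent Azéma martingale and identified with $M$ through Émery's uniqueness theorem. The properties of $\mathcal U$ then come from those of the Brownian zero set, including Taylor's computation of its dimension [11].

The proof given here takes none of these steps, and uses neither the Markov property nor uniqueness in law. Its idea is as follows. A time $h$ after a visit to $1$, the distance $|Y-1|$ is at most $2\sqrt h$, by (1), and has second moment at least $h$, by normality. Its mean is therefore of order $\sqrt h$ and, by Tanaka's formula, so is the mean increase of the local time. This gives perfectness and both bounds on the dimension. Boundedness of $\mathcal U$ is just the law of large numbers for $X$.

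Section 1 collects the pathwise consequences of (1), Section 2 contains the estimate and Section 3 completes the proof of the main result, Theorem 3.1. The remainder is not needed for that theorem. Section 4 shows that the other local times vanish and that the jumps are not summable, and Appendix A computes the mean local time at $1$; together they recover Theorem 7.3 and Corollary 7.5 of [3]. No result of [2] or [3] is used in any proof.

*0.1. Conventions*

All processes are defined on $(\Omega,\mathcal F,\mathbb P)$, with a right-continuous, complete filtration $(\mathcal F_t)_{t\ge0}$, and semimartingales are càdlàg. That $X$ is *normal* means that $X$ and $t\mapsto X_t^2-t$ are martingales. If $K$ is bounded and predictable then $\int K\,\mathrm dX$ is thus a martingale, with second moment $\mathbb E[\int_0^tK_s^2\,\mathrm ds]$ at time $t$.

Beyond basic stochastic calculus, the main text requires two textbook facts.

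*Tanaka's formula* ([10], Section IV.7). For any semimartingale $Y$ and $v\in\mathbb R$, the identity
$$
\begin{aligned}
|Y_t-v|={}&|Y_0-v|+\int_0^t\operatorname{sgn}(Y_{s-}-v)\,\mathrm dY_s+L^v_t\\
&+\sum_{0<s\le t}\bigl(|Y_s-v|-|Y_{s-}-v|-\operatorname{sgn}(Y_{s-}-v)\Delta Y_s\bigr)
\end{aligned}\tag{2}
$$
defines a continuous, adapted, increasing process $L^v$, the local time at $v$. Almost surely, the measure $\mathrm dL^v$ is carried by $\{t\colon Y_t=v\}$.

*The mass-distribution principle* ([5], Section 4.1). Suppose that a finite Borel measure $\nu$ on $\mathbb R$ satisfies $\nu(J)\le C|J|^\alpha$ for all sufficiently short intervals $J$. Then every Borel set $E$ with $\nu(E)>0$ has Hausdorff dimension at least $\alpha$.

*0.2. Notation*

The function $\operatorname{sgn}$ equals $1$ on $]0,\infty[$ and $-1$ elsewhere, and $\mathbb 1_P$ is the indicator of the statement $P$. The length of an interval $J$ is $|J|$, and $\dim$ stands for Hausdorff dimension. The minimum of $x$ and $y$ is written $x\wedge y$, and $\inf\emptyset:=\infty$.

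## 1. The processes $X$ and $Y$

**Definition 1.1.** *Throughout, $X$ is any normal martingale which satisfies* (1), *and $Y_t:=X_t+t$. As $[Y]=[X]$, equation* (1) *becomes*
$$\mathrm d[Y]_t=(1-Y_{t-})\,\mathrm dY_t+Y_{t-}\,\mathrm dt. \tag{3}$$
*The first visit to $1$ is $S_0:=\inf\mathcal U$.*

Part (i) of the next lemma is noted in [3], and part (ii) imitates the familiar identity $M_t^2+[M]_t=2t$ for Azéma's martingale.

**Lemma 1.2.** *The following hold almost surely.*

(i) *If $\Delta Y_t\ne0$ then $Y_t=1$.*

(ii) *$(Y_t-1)^2+[Y]_t=1+2\int_0^tY_s\,\mathrm ds$ for all $t\ge0$.*

(iii) *If $u\in\mathcal U$ and $0<h\le1/4$ then $|Y_{u+h}-1|\le2\sqrt h$.*

(iv) *$Y_t\to\infty$ as $t\to\infty$.*

**Proof.** Taking jumps in (3) gives $(\Delta Y_t)^2=(1-Y_{t-})\Delta Y_t$, which is (i). For (ii), substitute (3) into
$$\mathrm d(Y_t-1)^2=2(Y_{t-}-1)\,\mathrm dY_t+\mathrm d[Y]_t.$$

For (iii), let $m$ be the supremum of $|Y-1|$ on $[u,u+h]$, which is finite. Since $[Y]$ is increasing, (ii) shows that $m^2\le2h(1+m)$. As $h\le1/4$, this forces $m\le1$, and then $m^2\le4h$.

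Finally, Doob's inequality gives
$$\mathbb P\Bigl(\sup_{t\le2^{n+1}}|X_t|\ge2^{n-1}\Bigr)\le\frac{2^{n+1}}{2^{2n-2}}=2^{3-n}.$$
By the Borel–Cantelli lemma, $|X_t|<t/2$ for all large $t$, and (iv) follows. $\square$

## 2. The square-root estimate

Let $L:=L^1$. Every jump of $Y$ ends at $1$, so the sum in (2) vanishes when $v=1$ and
$$|Y_t-1|=1+\int_0^t\operatorname{sgn}(Y_{s-}-1)\,(\mathrm dX_s+\mathrm ds)+L_t. \tag{4}$$
In particular, each $L_t$ is integrable.

**Proposition 2.1.** *Let $T$ be a bounded stopping time, let $0<h\le1/16$ and set $\xi_{T,h}:=(L_{T+h}-L_T)/\sqrt h$. Then*
$$\tfrac14\mathbb 1_{Y_T=1}\le\mathbb E[\xi_{T,h}\,|\,\mathcal F_T]\le2. \tag{5}$$

**Proof.** Let $\eta:=Y_{T+h}-Y_T$. By normality and optional sampling, $\mathbb E[\eta^2|\mathcal F_T]=h+h^2$. By (4), $\mathbb E[L_{T+h}-L_T|\mathcal F_T]$ differs by at most $h$ from
$$\beta:=\mathbb E\bigl[\,|Y_{T+h}-1|-|Y_T-1|\;\big|\;\mathcal F_T\bigr].$$
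The triangle and Cauchy–Schwarz inequalities give $\beta\le\sqrt{h+h^2}\le\sqrt h+h$. On $\{Y_T=1\}$, Lemma 1.2(iii) gives $|\eta|\le2\sqrt h$, so there
$$\beta=\mathbb E\bigl[\,|\eta|\;\big|\;\mathcal F_T\bigr]\ge\frac{\mathbb E[\eta^2|\mathcal F_T]}{2\sqrt h}\ge\frac{\sqrt h}2.$$
Both inequalities follow, because $h\le\sqrt h/4$. $\square$

The upper bound improves itself, by the iteration familiar from the John–Nirenberg inequality.

**Corollary 2.2.** *For such $T$ and $h$, and every integer $k\ge0$,*
$$\mathbb P(\xi_{T,h}\ge4k)\le2^{-k}. \tag{6}$$

**Proof.** Let $R:=(T+h)\wedge\inf\{t\ge T\colon L_t-L_T\ge4k\sqrt h\}$. As $L$ is continuous,
$$\{\xi_{T,h}\ge4k\}=\{L_R-L_T=4k\sqrt h\}\in\mathcal F_R.$$
If $\xi_{T,h}\ge4(k+1)$ then this event occurs and also $\xi_{R,h}\ge4$. By (5) and Markov's inequality, $\mathbb P(\xi_{R,h}\ge4|\mathcal F_R)\le1/2$, so the claim follows by induction on $k$. $\square$

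## 3. The level set $\mathcal U$

The following contains Theorem 6.1 of [3].

**Theorem 3.1.** *With probability one,*

(i) *$\mathcal U$ is non-empty and compact;*

(ii) *$\mathcal U$ is the support of $\mathrm dL$, and is perfect;*

(iii) *$\mathcal U$ has finite $\frac12$-dimensional Hausdorff measure, and so zero Lebesgue measure;*

(iv) *$\dim(\mathcal U\cap I)=1/2$ for every open interval $I$ which meets $\mathcal U$.*

*In particular, $\dim(\mathcal U\cap[S_0,S_0+a])=1/2$ for all $a>0$.*

**Proof.** (i) By Lemma 1.2(iv), $\mathcal U$ is bounded and $S:=\inf\{t\colon Y_t\ge1\}$ is finite. Since $Y_{S-}\le1\le Y_S$, Lemma 1.2(i) gives $Y_S=1$, whether or not $Y$ jumps at $S$. If $t$ is a limit point of $\mathcal U$ then $Y_t=1$ or $Y_{t-}=1$, and the latter implies the former for the same reason. Thus $\mathcal U$ is closed.

Consequently, for any stopping time $T$, the stopping time $D_T:=\inf(\mathcal U\cap[T,\infty[)$ belongs to $\mathcal U$ whenever it is finite.

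(ii) Let $T$ be a bounded stopping time. The event
$$A:=\{Y_T=1\text{ and }L_{T+h}=L_T\text{ for some }h>0\}$$
lies in $\mathcal F_{T+}=\mathcal F_T$. As $h\to0$, the variables $\mathbb 1_A\xi_{T,h}$ tend to $0$ pointwise, and they are uniformly integrable by (6). Hence (5) gives
$$\tfrac14\mathbb P(A)\le\mathbb E[\mathbb 1_A\xi_{T,h}]\to0.$$
Discard the null events $A$ which correspond to $T=D_q\wedge n$, for rational $q\ge0$ and integer $n\ge1$. An open interval which meets $\mathcal U$ contains some $D_q$, so has positive measure for $\mathrm dL$. Since $\mathrm dL$ is carried by the closed set $\mathcal U$, its support is exactly $\mathcal U$. This measure has no atoms, so its support has no isolated points.

(iii) Fix an integer $t\ge1$ and let $0<h\le1/16$. Put $T_1:=D_0$ and $T_{k+1}:=D_{T_k+h}$, and let $N_h$ be the number of $k$ with $T_k\le t$. The corresponding $N_h$ intervals $[T_k,T_k+h[$ are disjoint, lie in $[0,t+1]$ and cover $\mathcal U\cap[0,t]$. Applying (5) at the times $T_k\wedge t$ gives
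$$\mathbb E[L_{t+1}]\ge\sum_{k\ge1}\mathbb E\bigl[\mathbb 1_{T_k\le t}(L_{T_k+h}-L_{T_k})\bigr]\ge\tfrac14\mathbb E[N_h\sqrt h].$$
By Fatou's lemma, $\liminf N_h\sqrt h$ is almost surely finite along $h=2^{-n}$. This lower limit bounds the $\frac12$-dimensional Hausdorff measure of $\mathcal U\cap[0,t]$, and $\mathcal U\subseteq[0,t]$ for large $t$.

(iv) Fix an integer $t\ge1$ and, for $n\ge4$, divide $[0,t]$ into intervals of length $2^{-n}$. By (6) with $k=2n$, the probability that $L$ increases by at least $8n2^{-n/2}$ on one of them is at most $t2^{-n}$. Almost surely, this happens for only finitely many $n$. Any subinterval of $[0,t]$ with length in $]2^{-n-1},2^{-n}]$ is covered by two of these intervals, so $L$ is locally Hölder continuous of every order $\alpha<1/2$.

If the open interval $I$ meets $\mathcal U$ then $\mathrm dL(\mathcal U\cap I)>0$, by (ii), and the mass-distribution principle gives $\dim(\mathcal U\cap I)\ge1/2$. On the other hand, $\dim\mathcal U\le1/2$, by (iii). The last assertion follows on taking $I=\,]0,S_0+a[$. $\square$

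**Remark 3.2.** Bounding the dimension from below by means of a Hölder-continuous increasing process is the classical method for the Brownian zero set; see [8], Chapter 4. The two-sided bound (5), being valid at stopping times, replaces the strong Markov property and the explicit distributions which are available in that case.

## 4. Local time and jumps

The differential equation in the next proof was found in [2].

**Lemma 4.1.** *Almost surely, $Y=0$ on $[0,S_0[$, $Y>0$ on $[S_0,\infty[$ and $Y$ is strictly monotone on each component of $]S_0,\infty[\,\setminus\,\mathcal U$. Furthermore, $\mathbb P(S_0>t)=\mathrm e^{-t}$ for all $t\ge0$.*

**Proof.** On a compact interval disjoint from $\mathcal U$, the function $Y-1$ is continuous and non-zero, and its square has finite variation, by Lemma 1.2(i) and (ii). Thus $Y$ is continuous and of finite variation there. Along a suitable sequence of partitions, $[Y]$ is almost surely the locally uniform limit of sums of squared increments ([10], Theorem II.22), so $[Y]$ is constant on each component of $\mathbb R_+\setminus\mathcal U$. Lemma 1.2(ii) now shows that, on each component, $Y$ is continuously differentiable and
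$$Y'=\frac Y{Y-1}.$$
By uniqueness for this equation, $Y$ vanishes either everywhere or nowhere on the component. The first case holds on $[0,S_0[$, as $Y_0=0$. At the left end of any other component $Y$ tends to $1$, so $Y>0$ and $Y'\ne0$ throughout that component.

It follows that $Y_{t\wedge S_0}=\mathbb 1_{S_0\le t}$. By optional sampling,
$$\mathbb P(S_0\le t)=\mathbb E[t\wedge S_0]=\int_0^t\mathbb P(S_0>s)\,\mathrm ds,$$
which gives the final claim. $\square$

The countability argument below is the one used for Azéma's martingale in [10] and for $Y$ in [3].

**Theorem 4.2.** *The local time $L^v$ vanishes for each $v\ne1$, whereas $\mathbb P(L^1_t>0)=1-\mathrm e^{-t}$ for all $t\ge0$.*

**Proof.** Let $v\ne1$. Since $Y=0$ on $[0,S_0[$, formula (2) gives $L^v=0$ there. By Lemma 4.1, the set $\{t\ge S_0\colon Y_t=v\}$ is countable, so it is null for the atomless measure $\mathrm dL^v$. Hence $L^v=0$. By Theorem 3.1(ii), $L^1_t>0$ exactly when $t>S_0$. $\square$

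**Corollary 4.3.** *Almost surely, $\sum_{s\in I}|\Delta Y_s|=\infty$ for every open interval $I\subseteq\mathbb R_+$ which meets $\mathcal U$. In particular, neither $X$ nor $Y$ has locally summable jumps.*

**Proof.** For $\varepsilon>0$, let $n_t(\varepsilon)$ be the number of $s\le t$ with $\Delta Y_s<-\varepsilon$. When $v=1+\varepsilon$, each such jump contributes $2\varepsilon$ to the sum in (2) and the other jumps contribute nothing. As $L^{1+\varepsilon}=0$,
$$|Y_t-1-\varepsilon|=1+\varepsilon+\int_0^t\operatorname{sgn}(Y_{s-}-1-\varepsilon)\,\mathrm dY_s+2\varepsilon n_t(\varepsilon).$$
As $\varepsilon\to0+$, the integrand converges boundedly to that in (4), so $2\varepsilon n_t(\varepsilon)\to L_t$ in mean square. (This is the analogue of Lévy's downcrossing theorem.) Along some sequence $\varepsilon_j\to0$, convergence holds almost surely for all rational $t\ge0$. For rational $0\le r<t$, therefore,
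$$L_t-L_r\le2\liminf_{j\to\infty}\sum_{r<s\le t}\bigl(\varepsilon_j\wedge|\Delta Y_s|\bigr).$$
If $\sum_{r<s\le t}|\Delta Y_s|<\infty$ then the right-hand side is $0$, by dominated convergence. However, Theorem 3.1(ii) provides rational $r<t$ in $I$ with $L_t>L_r$. $\square$

## Appendix A. The mean local time

This appendix proves the explicit formula in [3], Theorem 7.3. For $x>0$, the value $W_{-1}(-\mathrm e^{x-1})$ of the Lambert function is the solution $w$ of $w\mathrm e^w=-\mathrm e^{x-1}$ with $-\pi<\operatorname{Im}w<0$. For $x,y,p>0$, let
$$g_\infty(x):=\frac1\pi\operatorname{Im}\frac1{W_{-1}(-\mathrm e^{x-1})},\qquad\varphi(y):=y-1-\log y,\qquad c(p):=\frac{\mathrm e^{-p}p^p}{\Gamma(p+2)}.$$

**Lemma A.1.** *If $p>0$ then the measure $\mu\colon B\mapsto\int_0^\infty\mathrm e^{-pt}\,\mathbb P(Y_t\in B)\,\mathrm dt$ has density $c(p)\mathrm e^{-p\varphi}$ on $]0,\infty[$.*

**Proof.** The following variant of Émery's Itô formula [4] holds for every $g\in C^1(\mathbb R)$:
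$$\mathrm d\bigl((Y_t-1)g(Y_t)\bigr)=g(Y_{t-})\,\mathrm dY_t+Y_tg'(Y_t)\,\mathrm dt. \tag{7}$$
It is trivial for $g=1$. If it holds for $g$ then integration by parts and (3) give
$$
\begin{aligned}
\mathrm d\bigl(Y(Y-1)g(Y)\bigr)&=Y_-g(Y_-)\,\mathrm dY+Y^2g'(Y)\,\mathrm dt+g(Y_-)\bigl((Y_--1)\,\mathrm dY+\mathrm d[Y]\bigr)\\
&=Y_-g(Y_-)\,\mathrm dY+Y\bigl(Yg'(Y)+g(Y)\bigr)\,\mathrm dt,
\end{aligned}
$$
which is (7) for $y\mapsto yg(y)$. Thus (7) holds for polynomials, and in general by locally uniform approximation of $g$ and $g'$.

Suppose that $g$ has compact support in $]0,\infty[$. Taking expectations and then Laplace transforms in (7) yields
$$\int\bigl((yg(y))'-p(y-1)g(y)\bigr)\,\mu(\mathrm dy)=0.$$
With $g(y)=y^{-1}\mathrm e^{p\varphi(y)}\psi(y)$, this says that $\int\psi'\mathrm e^{p\varphi}\,\mathrm d\mu=0$ for every smooth $\psi$ with compact support in $]0,\infty[$. Hence $\mathrm e^{p\varphi}\mu$ is a constant multiple of Lebesgue measure there. The constant is $c(p)$, since Lemma 4.1 gives
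$$\mu(]0,\infty[)=\int_0^\infty\mathrm e^{-pt}(1-\mathrm e^{-t})\,\mathrm dt=\frac1{p(p+1)},$$
while $\int_0^\infty\mathrm e^{-p\varphi(y)}\,\mathrm dy=\mathrm e^pp^{-p-1}\Gamma(p+1)$. $\square$

The next identity is obtained from the law of $Y_t$ in [3], Theorem D.1. Here it comes from Hankel's formula ([12], Section 12.22),
$$\frac1{\Gamma(s)}=\frac1{2\pi\mathrm i}\int\mathrm e^\zeta\zeta^{-s}\,\mathrm d\zeta,$$
in which the contour starts and ends at $-\infty$ and passes anticlockwise around the negative real axis. The path chosen is the classical one of steepest descent; see [7] for related integrals involving $W$.

**Lemma A.2.** *If $p>0$ then $\int_0^\infty\mathrm e^{-px}g_\infty(x)\,\mathrm dx=c(p)$. Moreover, $g_\infty$ is bounded and strictly positive.*

**Proof.** For $|\theta|<\pi$, let
$$z(\theta):=\frac{\theta\mathrm e^{\mathrm i\theta}}{\sin\theta}=\theta\cot\theta+\mathrm i\theta,\qquad x(\theta):=-\varphi(z(\theta))=1-\theta\cot\theta+\log\frac\theta{\sin\theta},$$
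where $z(0):=1$ and the logarithm is the principal one. The function $x$ is even and increases from $0$ to $\infty$ on $[0,\pi[$. Since $-z\mathrm e^{-z}=-\mathrm e^{x-1}$, it follows that $W_{-1}(-\mathrm e^{x(\theta)-1})=-z(\theta)$ for $0<\theta<\pi$, and so
$$\pi g_\infty(x(\theta))=\operatorname{Im}\frac{-1}{z(\theta)}=\frac{\sin^2\theta}\theta.$$
This proves the second claim. Now take $s=p+2$ and $\zeta=pz(\theta)$ in Hankel's formula. As $z(-\theta)=\overline{z(\theta)}$,
$$pc(p)=\frac1{2\pi\mathrm i}\int_{-\pi}^{\pi}\mathrm e^{-px(\theta)}\,\mathrm d\Bigl(\frac{-1}{z(\theta)}\Bigr)=\int_0^\infty\mathrm e^{-px}\,\mathrm dg_\infty(x).$$
Integration by parts completes the proof, because $g_\infty(0+)=0$. $\square$

**Theorem A.3.** *For all $t>0$,*
$$\mathbb E[L^1_t]=2\int_0^tg_\infty(x)\,\mathrm dx>0.$$

**Proof.** Adding $Y_t-1=-1+\int_0^t\mathrm dY_s$ to (4) and taking expectations gives
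$$\tfrac12\mathbb E[L_t]=\mathbb E[(Y_t-1)\mathbb 1_{Y_t>1}]-\int_0^t\mathbb P(Y_s>1)\,\mathrm ds.$$
By Lemma A.1, for every $p>0$,
$$
\begin{aligned}
\frac p2\int_0^\infty\mathrm e^{-pt}\,\mathbb E[L_t]\,\mathrm dt&=c(p)\int_1^\infty\bigl(p(y-1)-1\bigr)\mathrm e^{-p\varphi(y)}\,\mathrm dy\\
&=c(p)\Bigl[-y\mathrm e^{-p\varphi(y)}\Bigr]_1^\infty=c(p).
\end{aligned}
$$
By Lemma A.2, the continuous functions $t\mapsto\mathbb E[L_t]$ and $t\mapsto2\int_0^tg_\infty(x)\,\mathrm dx$ have the same Laplace transform, so they are equal, and they are strictly positive for $t>0$. $\square$
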